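\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\beps}{\boldsymbol{\epsilon}}
\newcommand{\balpha}{\boldsymbol{\alpha}}

\title{Peer Effects in Social Networks with Missing Individuals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
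\noindent We study the linear-in-means model when the researcher observes a random sample of individuals and the links among them, and nothing about anyone else. The network is arbitrary, the number of peers is unknown, and no model of network formation is used. We show that peer effects are identified from such a sample exactly when they are identified from complete data, even if the sampling rate is unknown. We construct a closed-form instrumental variables estimator which allows for group fixed effects. At every known sampling rate it is asymptotically normal, at the parametric rate, whenever complete data would identify the peer effects. We extend it to unknown sampling rates. We then determine how small the sample can be. In a sparse network of $N$ individuals with a randomly assigned characteristic, sampled at rate $\rho$, the minimax mean squared error is of order $\min\{1,1/(N\rho^4)\}$. Uniformly consistent estimation is therefore possible if and only if the sample size grows faster than $N^{3/4}$. Identifiers of small groups lower this threshold to $N^{2/3}$.\\

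\noindent\textbf{Key words:} Peer effects, sampled networks, missing data, instrumental variables, minimax rates
\end{abstract}

\section{Introduction}

Data on social interactions usually cover only some of the people who interact. This raises two questions for the study of peer effects.

The first is whether peer effects can be estimated at all. Suppose that the researcher has a random sample of individuals and knows which of them are linked. She does not know how many peers anyone has, and knows nothing about those left out. The peer averages in the model are then mismeasured. The usual friends-of-friends instruments are built from the same incomplete network, so they do not remove the bias (Chandrasekhar and Lewis, 2011). Rose and Yu (2021) show that peer effects remain identified if all members of a group interact with one another. Their argument works because a group fixed effect absorbs the influence of the missing members. In a social network each missing person influences different people differently, and they leave this case open.

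The second question is how large the sample must be. A small sample from a large population contains few linked pairs, and fewer chains of links. Identification alone does not tell us whether it can separate endogenous from contextual effects.

Our answer to the first question rests on a change of instrument. We write the model with one observation for each observed link. For the link from $i$ to $k$, we compute an instrument twice: once from the sample as it is, and once after deleting $k$. We average the two with weights $\rho$ and $1-\rho$, where $\rho$ is the sampling rate. The second term lets the observed peers stand in for the missing ones. The resulting moment conditions hold exactly, for every network and every instrument, and they can be differenced to remove group fixed effects.

We show that these moments have full rank whenever complete data identify the peer effects. This gives a linear estimator which converges at the parametric rate for every $\rho>0$, with no bound on group size or on the number of peers (Proposition \ref{known}). If everyone has at least one peer, then $\rho$ is itself identified (Proposition \ref{ident}). Estimating it preserves consistency, and preserves the parametric rate under either of two mild conditions (Proposition \ref{unknown}).

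Our answer to the second question is a sharp threshold (Proposition \ref{minimax}). Consider a sparse network of $N$ people in which the characteristic is randomly assigned. An estimator built on the same idea is consistent once the sample size grows faster than $N^{3/4}$, and no estimator is uniformly consistent otherwise. Thus for a network of $10^8$ people the relevant order of magnitude is a one percent sample. If the network is made up of small groups and the data say who shares a group, the threshold falls to $N^{2/3}$.

\subsection{Related literature}

Identification with complete data is studied by Manski (1993), Lee (2007) and Bramoull\'e et al.\ (2009). The closest work to ours concerns groups in which everyone interacts. Davezies et al.\ (2009) allow for missing members when group sizes are known. Rose and Yu (2021) allow unknown but bounded sizes, and estimate the size distribution along with the peer effects. We take from them the idea that a lower bound on the number of peers reveals the sampling rate. Sojourner (2013) uses random assignment to deal with missing peer characteristics.

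Existing methods for general networks need more information than we use. The analytical correction of Chandrasekhar and Lewis (2011) for peer effects needs data on all peers of the sampled individuals, and their graphical reconstruction needs a model of network formation. Boucher and Houndetoungan (2025) need a census of outcomes and characteristics and an estimate of the distribution of the network. Sun and Zhang (2026) allow a nonparametric dyadic formation model, but observe everyone's covariates and every link of a sampled individual. Liu (2013) studies sampled networks when peers enter through sums instead of means. Yauck (2022) considers data like ours in a model without endogenous effects. He shows that a sample is compatible with several complete networks which give different likelihoods, and proposes a correction that uses reported numbers of peers. We do not try to recover the realized network. To our knowledge, no earlier estimator is consistent for endogenous and contextual effects on a general network using only the sampled individuals and their mutual links.

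Hayes and Levin (2024) give minimax lower bounds for the linear-in-means model with complete data, where the difficulty is that neighbourhoods grow. In our problem the difficulty is sampling.

Several of our tools are classical. The identity behind our instrument is a discrete form of the formula of Mecke (1967), and the invertibility of independent thinning is a standard fact about point processes (Kallenberg, 1983). Weighting subgraphs by their inverse inclusion probabilities goes back to Horvitz and Thompson (1952) and Frank (1978). Lower bounds obtained by matching counts of small subgraphs appear in Klusowski and Wu (2018). We use indicator functions as instruments as in Dom\'inguez and Lobato (2004), and contour integrals to average roots as in Delves and Lyness (1967).

\section{Model}

There are $G$ i.i.d.\ groups, and $G\to\infty$. We omit the group index when it is not needed. A group has $n\geq2$ members, labelled in uniformly random order. Its network is an $n\times n$ matrix $\bA$ with zero diagonal, where $A_{ik}=1$ if $k$ is a peer of $i$ and $A_{ik}=0$ otherwise. Links may be directed. Individual $i$ has $d_i=\sum_kA_{ik}$ peers, and $\bW$ has entries $W_{ik}=A_{ik}/d_i$. Outcomes satisfy
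\begin{equation}\label{struc}
y_i=\alpha+\beta(\bW\by)_i+\delta(\bW\bx)_i+\gamma x_i+\epsilon_i .
\end{equation}
Here $\alpha$ is a group fixed effect, $\beta$ is the endogenous effect and $\delta$ is the contextual effect. We write $\theta=(\beta,\delta,\gamma)^\top$ and $X_i=((\bW\by)_i,(\bW\bx)_i,x_i)^\top$.

\begin{assumption}[Model]\label{model}
Equation \eqref{struc} holds with $|\beta|<1$, $d_i\geq1$ and $\E[\epsilon_i|\alpha,n,\bA,\bx]=0$ for all $i$. Also $\E[n]<\infty$ and $\E[n^{-1}\sum_i(x_i^2+y_i^2)]<\infty$.
\end{assumption}

The joint distribution of $(\alpha,n,\bA,\bx)$ is otherwise free, and errors may be correlated within a group. The model of Lee (2007) and Rose and Yu (2021) is the case in which $A_{ik}=1$ for all $k\neq i$. The reduced form is
\begin{equation}\label{red}
\by=\frac{\alpha}{1-\beta}\boldsymbol\iota+\bPi\bx+\bR\beps,\qquad
\bR=(\bI-\beta\bW)^{-1},\qquad \bPi=\gamma\bI+\kappa\bW\bR,
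\end{equation}
where $\kappa=\gamma\beta+\delta$ and $\boldsymbol\iota$ is a vector of ones. The next assumption is the usual rank condition for complete data.

\begin{assumption}[Complete-data rank condition]\label{rank}
There is no $c\in\mathbb R^3\setminus\{0\}$ such that, almost surely, the entries of $(c_1\bW\bPi+c_2\bW+c_3\bI)\bx$ are all equal.
\end{assumption}

Assumption \ref{rank} requires $\kappa\neq0$, since otherwise $\bPi=\gamma\bI$. Suppose that $\kappa\ne0$ and that the support of $\bx$ given $(n,\bA)$ spans $\mathbb R^n$. Then it holds if and only if no fixed nontrivial combination of $\bI,\bW,\bW^2$ has identical rows almost surely.\footnote{A matrix has identical rows if and only if it does after left multiplication by $\bI-\beta\bW$. This operation turns the matrix in Assumption \ref{rank} into $c_3\bI+(\gamma c_1+c_2-\beta c_3)\bW+(\delta c_1-\beta c_2)\bW^2$. The map from $c$ to these three coefficients has determinant $\pm\kappa$.} It is enough that $\bI,\bW,\bW^2,\bW^3$ be linearly independent, as in Bramoull\'e et al.\ (2009). When all members of a group interact, it is enough to have three group sizes.

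\section{Sampled Networks}

Let $S$ be the set of sampled members of a group.

\begin{assumption}[Sampling]\label{samp}
Given the complete data, individuals belong to $S$ independently, each with probability $\rho\in(0,1]$. If $S\neq\emptyset$, the researcher observes $(y_i,x_i)_{i\in S}$ and $(A_{ik})_{i,k\in S}$, without the original labels. Groups with $S=\emptyset$ are not recorded.
\end{assumption}

We write $\omega=(1-\rho)/\rho$ for the odds of being missing and $m_i=\sum_{k\in S}A_{ik}$ for the number of observed peers. Primes denote candidate parameter values. Define the residual of a link by
$$e_{ik}(\theta')=y_i-\beta'y_k-\delta'x_k-\gamma'x_i .$$
Multiplying \eqref{struc} by $d_i$ gives $\sum_kA_{ik}e_{ik}(\theta)=d_i(\alpha+\epsilon_i)$. The unknown $d_i$ no longer appears on the left, but only part of the sum is observed. Two examples show the problem and its solution.\medskip

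\noindent\textbf{Example 1 - The usual instrument.} Suppose it is known that $\alpha=\beta=\gamma=0$. Let everyone have $d$ peers, and let the $x_i$ be i.i.d.\ with mean zero and variance one, independently of the network. For a set $U$ put $z_i(U)=\sum_{j\in U}A_{ij}x_j$. Given $m_i$, the moment $\sum_{k\in S}A_{ik}e_{ik}(\theta')z_i(S)$ has mean $\delta m_i^2/d-\delta'm_i$. Since $m_i$ is binomial, its unconditional mean is zero at $\delta'=\delta(\rho+(1-\rho)/d)$. The bias depends on the unknown $d$.\medskip

\noindent\textbf{Example 2 - Deleting one peer.} Now multiply $e_{ik}(\theta')$ by $z_i(S)+\omega z_i(S\setminus\{k\})$ instead. This adds $\omega\delta m_i(m_i-1)/d$ to the conditional mean. The unconditional mean becomes $d\rho(\delta-\delta')$, which is zero at the truth for every $d$.\medskip

The correction in Example 2 does not depend on the special features of the example. To allow for fixed effects we apply it to the difference between two individuals.

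An \emph{instrument} is a measurable function $z_{ij}(U)$ of the characteristics and links within a set $U$ which contains two distinguished individuals $i\neq j$. It must not depend on labels. It takes values in a Euclidean space or in $\ell^2$, and $|U|^4\|z_{ij}(U)\|$ must be bounded. This last requirement serves only to limit the weight of large groups. With $B=\{k,l\}\setminus\{i,j\}$, define the moment function of a group by
\begin{equation}\label{psi}
\psi(\theta',\omega')=\sum_{\substack{i,j,k,l\in S\\ i\neq j}}A_{ik}A_{jl}\,[e_{ik}(\theta')-e_{jl}(\theta')]\sum_{T\subseteq B}(\omega')^{|T|}z_{ij}(S\setminus T).
\end{equation}
The inner sum has at most four terms. The function $\psi$ uses only observed data, is affine in $\theta'$, and is at most quadratic in $\omega'$.

\begin{lemma}\label{moment}
Under Assumptions \ref{model} and \ref{samp}, the coefficients of the polynomial $\psi$ have finite second moments, and
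\begin{equation}\label{key}
\E[\psi(\theta',\omega)|n,\bA,\bx,\by]=\rho^2\sum_{i\neq j}d_id_j\,[y_i-y_j-(X_i-X_j)^\top\theta']\,\bar z_{ij},
\end{equation}
where the sum is over the whole group and $\bar z_{ij}=\E[z_{ij}(S)|n,\bA,\bx,\ i,j\in S]$. In particular, $\E[\psi(\theta,\omega)]=0$.
\end{lemma}

The right hand side of \eqref{key} is an ordinary fixed effects moment for the complete data. It contains the true peer averages, and its instrument $d_id_j\bar z_{ij}$ is exogenous.

\section{Identification}

We call a quantity identified if it is determined by the distribution of the data from a recorded group.

\begin{proposition}\label{ident}
Under Assumptions \ref{model} and \ref{samp}, $\rho$ and the distribution of the complete data $(n,\bA,\bx,\by)$ are identified. The parameter $\theta$ is identified if and only if Assumption \ref{rank} holds.
\end{proposition}

To see where $\rho$ comes from, let $F(v)=\E[\sum_iv^{d_i}]/\E[n]$. The observed numbers of peers satisfy
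\begin{equation}\label{pgf}
\frac{\E[\sum_{i\in S}u^{m_i}]}{\E|S|}=F(1-\rho+\rho u).
\end{equation}
Everyone has a peer, so $F(0)=0$. The right hand side therefore has its largest real zero at $u=-\omega$.

The first statement of Proposition \ref{ident} does not use \eqref{struc}, so other identification results for complete data carry over as well. For example, Rose and Yu (2021) identify peer effects when the relevant group is one of two nested candidates, and ask whether this can be combined with missing individuals. It can: take the larger candidate as the group, and let $\bA$ link the members of each smaller one.

The proof recovers the complete-data distribution by analytic continuation, which gives no rate of convergence. The next section estimates $\theta$ without recovering that distribution.

\section{Estimation}

\subsection{Known sampling rate}

Let $\widehat\theta(\omega')$ minimize $\|\sum_g\psi_g(\theta',\omega')\|^2$ over $\theta'$. Writing $\widehat\bM=-\sum_g\partial_\theta\psi_g(\cdot,\omega')$, this is the linear estimator
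\begin{equation}\label{est}
\widehat\theta(\omega')=(\widehat\bM^\top\widehat\bM)^{-1}\widehat\bM^\top\sum_g\psi_g(0,\omega').
\end{equation}
Unrecorded groups contribute zero to these sums, so their number is not needed. Let $\bM=-\E[\partial_\theta\psi(\theta,\omega)]$, and let $\bM^+=(\bM^\top\bM)^{-1}\bM^\top$ when $\bM$ has rank three.

A natural instrument compares $i$ with $j$ in their own characteristic, that of their observed peers, and that of their observed peers of peers. But Lemma \ref{moment} replaces an instrument by its average over samples, and this might destroy its relevance. We show that one fixed instrument is always relevant.

List as $q=1,2,\dots$ all triples $(m,\mathbf a,\mathbf t)$ consisting of an integer $m\geq2$, a zero-one matrix $\mathbf a$ of size $m\times m$, and a vector $\mathbf t\in\mathbb Q^m$. If $|U|=m$, let $h^q_{ij}(U)$ be the fraction of the orderings of $U$ beginning with $i,j$ in which the network equals $\mathbf a$ and the vector of characteristics is at most $\mathbf t$. If $|U|\neq m$, let it be zero. Define
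$$z^*_{ij}(U)=|U|^{-4}\big(2^{-q}h^q_{ij}(U)\big)_{q\geq1}.$$

\begin{proposition}\label{known}
Let Assumptions \ref{model}--\ref{samp} hold, with any $\rho\in(0,1]$. Then $\bM$ has rank three for the instrument $z^*$. For every instrument for which $\bM$ has rank three,
$$\sqrt G\,\big(\widehat\theta(\omega)-\theta\big)\to_d\mathcal N\big(0,\ \mathbb V[\bM^+\psi(\theta,\omega)]\big).$$
\end{proposition}

Assumption \ref{rank} is necessary even with complete data. Proposition \ref{known} therefore covers every network distribution for which the peer effects could have been learned from a census. Rank three is attained on finitely many coordinates of $z^*$, so a finite vector of relevant instruments always exists. Standard errors are given by the usual formula with clustering by group.

\subsection{Unknown sampling rate}

Suppose now that the researcher knows only that $\rho\geq\underline\rho$ for some $\underline\rho>0$. Let $N_s$ be the total number of sampled individuals, and let $\widehat F(u)$ be the average of $u^{m_i}$ over them. We use three estimators.

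The first, $\check\rho$, minimizes
$$\sup_{0\leq u\leq1/2}\Big|\widehat F(u)-\sum_{d\geq1}q_d(1-\rho'+\rho'u)^d\Big|$$
over $\rho'\in[\underline\rho,1]$ and over $q_d\geq0$ with $\sum_d q_d\leq1$. We set $\check\omega=(1-\check\rho)/\check\rho$.

The second uses the zero in \eqref{pgf}. Let $\widehat t=\inf\{t\geq0:\widehat F(-t)\leq N_s^{-1/4}\}$, and let $-\widehat\omega$ be the mean of the complex roots of the polynomial $\widehat F$ which lie within $1/\log N_s$ of $-\widehat t$, counted with multiplicity. We take a mean because the zero is multiple when nobody has exactly one peer. The individual roots may then converge slowly, but their mean does not.

The third treats $\omega$ as a fourth parameter in the moment conditions. Let $\bD=\E[\partial_\omega\psi(\theta,\omega)]$.

\begin{proposition}\label{unknown}
Let Assumptions \ref{model}--\ref{samp} hold, and use the instrument $z^*$.
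\begin{enumerate}
\item The estimators $\check\omega$ and $\widehat\theta(\check\omega)$ are consistent.
\item If $\E[n\sum_iK^{d_i}]<\infty$ for some $K>\omega$, then $(\widehat\theta(\widehat\omega),\widehat\omega)$ is $\sqrt G$-consistent and asymptotically normal.
\item If $(\bM,\bD)$ has rank four, then the local minimizer of $\|\sum_g\psi_g(\theta',\omega')\|^2$ nearest to $(\widehat\theta(\check\omega),\check\omega)$ is $\sqrt G$-consistent and asymptotically normal. This rank condition is generic in the following sense. For every distribution $P$ satisfying the assumptions there is another, $P_0$, with the same $\theta$, such that it holds under $(1-t)P+tP_0$ for all but finitely many $t\in[0,1]$.
\end{enumerate}
\end{proposition}

The condition in part 2 holds for every $\rho$ if group sizes are bounded, as in Rose and Yu (2021). It also holds if $\E[n^2]<\infty$ and either $\rho>1/2$ or the number of peers is bounded. Part 3 needs no further condition on the tails.

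\section{Sample Size}

So far $\rho$ has been fixed. We now let it be arbitrarily small, and consider one non-random network on $N$ individuals, with
$$\by=\balpha+\beta\bW\by+\delta\bW\bx+\gamma\bx+\beps .$$
The vector $\balpha$ contains unobserved individual effects. We let $S$ denote the whole sample, and fix a constant $C$.

\begin{assumption}[Sparse network]\label{sparse}\leavevmode
\begin{enumerate}
\item Everyone has between $1$ and $C$ peers and is a peer of at most $C$ others. There are at least $N/C$ triples $(i,l,j)$ with $A_{il}=A_{lj}=1$, $A_{ij}=0$ and $j\neq i$.
\item $0\leq\beta\leq1-1/C$, $|\gamma|\leq C$, $|\delta|\leq C$ and $|\gamma\beta+\delta|\geq1/C$.
\item The events $\{i\in S\}$ are independent with probability $\rho$, and $|\alpha_i|\leq C$. Given $(S,\balpha)$, the $x_i$ are independent and satisfy $|x_i|\le C$. Those with $i\in S$ have a common non-random mean $\mu$ and variance $\sigma^2\geq1/C$.
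\item $\E[\beps|\bx,S,\balpha]=0$, and the eigenvalues of $\E[\beps\beps^\top|\bx,S,\balpha]$ are at most $C$.
\end{enumerate}
\end{assumption}

Part 1 requires that intransitive triads be common. Part 3 describes a randomly assigned characteristic. It allows $\balpha$ to depend in any way on the network and on who is sampled. It also allows the chance of being sampled to be an unknown function of one's own characteristic, with average $\rho$.

We consider two kinds of data, indexed by $p\in\{3,4\}$.
\begin{itemize}
\item \emph{Links only} ($p=4$). The researcher knows $N$ and $\rho$ and observes $(y_i,x_i)_{i\in S}$ and $(A_{ik})_{i,k\in S}$.
\item \emph{Links and group identifiers} ($p=3$). In addition, the population consists of groups of at most $C$ individuals, no link joins two groups, and the researcher sees which sampled individuals share a group.
\end{itemize}

The estimator uses three sets of tuples, in each of which $k$ is a peer of $i$. The set $\mathcal T_1$ contains the tuples $(i,k,j)$ with $j=i$, and $\mathcal T_2$ contains those with $A_{ij}=1$. If $p=4$, then $\mathcal T_3$ contains the tuples $(i,k,l,j)$ with $A_{il}=A_{lj}=1$, $A_{ij}=0$ and $j\neq i$. If $p=3$, it contains the tuples $(i,k,j)$ with $j$ in the group of $i$, $A_{ij}=0$ and $j\neq i$. Let $|t|$ be the number of distinct individuals in a tuple $t$, and let $\bar x$ be the sample mean of $x_i$. Put
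\begin{equation}\label{Psi}
\Psi_a(\theta')=\sum_{t\in\mathcal T_a,\ t\subseteq S}\rho^{-|t|}\,e_{ik}(\theta')\,(x_j-\bar x),\qquad a=1,2,3 .
\end{equation}
Up to scale, this is the correction of Example 2 applied to instruments which are sums. Let $\widetilde\theta$ minimize $\|\Psi(\theta')\|$ over $[-C,C]^3$.

\begin{proposition}\label{minimax}
There is an absolute constant $C_0$ with the following property. For every $C\geq C_0$ there are $c_1,c_2>0$ such that, for all $N\geq32$, $\rho\in(0,1]$ and $p\in\{3,4\}$,
$$c_1\min\Big\{1,\frac1{N\rho^p}\Big\}\ \leq\ \inf_{\widehat\beta}\sup\E(\widehat\beta-\beta)^2\ \leq\ \sup\E\|\widetilde\theta-\theta\|^2\ \leq\ c_2\min\Big\{1,\frac1{N\rho^p}\Big\}.$$
The infimum is over all estimators based on data of kind $p$. The suprema are over all networks, parameters and distributions which satisfy Assumption \ref{sparse}, with the group structure above if $p=3$.
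\end{proposition}

The expected sample size is $N\rho$. Uniformly consistent estimation is thus possible if and only if $N\rho/N^{3/4}\to\infty$ with links only, and if and only if $N\rho/N^{2/3}\to\infty$ with group identifiers.

One might expect three sampled people to be enough in both cases, since a chain $i\to l\to j$ reveals the effect of $x_j$ on $y_i$. But that effect depends both on $\beta$ and on the number of routes from $i$ to $j$. To see a second route one must sample a fourth person. The lower bound makes this precise by trading a change in $\beta$ against a change in the frequency of four-cycles. With group identifiers, $j$ can be matched to $i$ without sampling anyone in between, which saves one factor of $\rho$.

\section{Conclusion}

A random sample of individuals and their mutual links is enough to estimate endogenous and contextual effects on any network for which complete data would be enough. It is not necessary to model the network or to know anything about the missing individuals. The cost of sampling is a loss of precision, and for sparse networks we have found its exact order.

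Our results have limits. Links among sampled individuals must be measured correctly, and selection on outcomes or on network position is not covered. If $\rho$ is unknown and the conditions in parts 2 and 3 of Proposition \ref{unknown} both fail, we obtain consistency but no rate. Proposition \ref{minimax} assumes a known $\rho$, a bounded number of peers and $\beta\geq0$. We leave open the rates without these restrictions, and the efficient choice of instrument.

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Boucher, V. and A. Houndetoungan (2025), ``Estimating peer effects using partial network data,'' arXiv:2509.08145.
\item Bramoull\'e, Y., H. Djebbari and B. Fortin (2009), ``Identification of peer effects through social networks,'' \emph{Journal of Econometrics} 150, 41--55.
\item Chandrasekhar, A. and R. Lewis (2011), ``Econometrics of sampled networks,'' working paper.
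\item Davezies, L., X. D'Haultf\oe uille and D. Foug\`ere (2009), ``Identification of peer effects using group size variation,'' \emph{Econometrics Journal} 12, 397--413.
\item Delves, L. and J. Lyness (1967), ``A numerical method for locating the zeros of an analytic function,'' \emph{Mathematics of Computation} 21, 543--560.
\item Dom\'inguez, M. and I. Lobato (2004), ``Consistent estimation of models defined by conditional moment restrictions,'' \emph{Econometrica} 72, 1601--1615.
\item Frank, O. (1978), ``Sampling and estimation in large social networks,'' \emph{Social Networks} 1, 91--101.
\item Hayes, A. and K. Levin (2024), ``Minimax rates for the linear-in-means model reveal an identifiability-estimability gap,'' arXiv:2410.10772.
\item Horvitz, D. and D. Thompson (1952), ``A generalization of sampling without replacement from a finite universe,'' \emph{Journal of the American Statistical Association} 47, 663--685.
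\item Kallenberg, O. (1983), \emph{Random Measures}, 3rd ed., Academic Press.
\item Klusowski, J. and Y. Wu (2018), ``Counting motifs with graph sampling,'' \emph{Proceedings of the 31st Conference on Learning Theory}.
\item Lee, L.-F. (2007), ``Identification and estimation of econometric models with group interactions, contextual factors and fixed effects,'' \emph{Journal of Econometrics} 140, 333--374.
\item Liu, X. (2013), ``Estimation of a local-aggregate network model with sampled networks,'' \emph{Economics Letters} 118, 243--246.
\item Manski, C. (1993), ``Identification of endogenous social effects: the reflection problem,'' \emph{Review of Economic Studies} 60, 531--542.
\item Mecke, J. (1967), ``Station\"are zuf\"allige Ma\ss e auf lokalkompakten Abelschen Gruppen,'' \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete} 9, 36--58.
\item Rose, C. and L. Yu (2021), ``Peer effects with miss-specified peer groups,'' arXiv:2104.10365.
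\item Sojourner, A. (2013), ``Identification of peer effects with missing peer data: evidence from Project STAR,'' \emph{Economic Journal} 123, 574--605.
\item Sun, G. and W. Zhang (2026), ``Flexible imputation of incomplete network data,'' arXiv:2604.03171.
\item Yauck, M. (2022), ``On the estimation of peer effects for sampled networks,'' arXiv:2208.09102.
\end{list}}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{proof}[Proof of Lemma \ref{moment}]
In \eqref{psi} we have $|S\setminus T|\geq\max\{2,|S|-2\}\geq|S|/2$. A given individual occupies a given position in at most $|S|^3$ quadruples. Hence each coefficient of $\psi$ has norm at most a constant times $|S|^{-1}\sum_{i\in S}(|x_i|+|y_i|)$. Given its size, $S$ is a simple random sample of the group. Jensen's inequality and Assumption \ref{model} then give finite second moments.

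Fix the complete data and indices $i,j,k,l$ with $i\neq j$. Condition on $i,j\in S$ and on $S_0=S\setminus B$. For $T\subseteq B$,
$$\rho^{|B|}\omega^{|T|}=\rho^{|B\setminus T|}(1-\rho)^{|T|}=\Prob[S\cap B=B\setminus T].$$
Therefore
\begin{align*}
\E\Big[\one\{B\subseteq S\}\sum_{T\subseteq B}\omega^{|T|}z_{ij}(S\setminus T)\,\Big|\,S_0\Big]
&=\sum_{T\subseteq B}\Prob[S\cap B=B\setminus T]\,z_{ij}(S_0\cup(B\setminus T))\\
&=\E[z_{ij}(S)|S_0].
\end{align*}
Averaging over $S_0$ gives $\bar z_{ij}$, which does not depend on $k$ or $l$. The event $\{i,j\in S\}$ has probability $\rho^2$, and
$$\sum_{k,l}A_{ik}A_{jl}[e_{ik}(\theta')-e_{jl}(\theta')]=d_id_j[y_i-y_j-(X_i-X_j)^\top\theta'].$$
This proves \eqref{key}. At $\theta'=\theta$ the last bracket is $\epsilon_i-\epsilon_j$, which has mean zero given $(n,\bA,\bx)$.
\end{proof}

The next lemma is the form of the invertibility of thinning that we need. If $\mu_n$ is a signed measure on the data of $n$ labelled individuals, let $\mu_n^{(m)}$ be its marginal on the data of the first $m$.

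\begin{lemma}\label{thin}
Let $h\in\{0,2\}$ and $\rho\in(0,1]$, and let the total variation of $\mu_n$ grow at most polynomially in $n$. Suppose that
$$\sum_{n\geq m}\binom{n-h}{m-h}(1-\rho)^{n-m}\mu_n^{(m)}=0\qquad\text{for all }m\geq2.$$
Then $\mu_n=0$ for all $n\geq2$.
\end{lemma}

\begin{proof}
Fix $m\geq2$ and an event $\mathcal E$ which concerns the first $m$ individuals. The series $f(v)=\sum_{n\geq m}\mu_n^{(m)}(\mathcal E)v^{n-h}$ is analytic for $|v|<1$. For each $m'\geq m$, regard $\mathcal E$ as an event about the first $m'$ individuals. The hypothesis at $m'$ then says that the derivative of $f$ of order $m'-h$ vanishes at $1-\rho$. So the derivative of order $m-h$ vanishes identically. Its value at zero is $(m-h)!\,\mu_m(\mathcal E)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ident}]
Given the complete data and $i\in S$, we have $m_i\sim\text{Binomial}(d_i,\rho)$. This gives \eqref{pgf}. Its left hand side is unchanged by conditioning on $S\neq\emptyset$, and so is identified.

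Let $F_1,F_2$ be nonzero power series with nonnegative summable coefficients and no constant term, and let $\rho_1,\rho_2\in(0,1]$. We claim that
\begin{equation}\label{uniq}
F_1(1-\rho_1+\rho_1u)=F_2(1-\rho_2+\rho_2u)\ \text{ for all }u\in[0,1/2]\quad\Longrightarrow\quad\rho_1=\rho_2 .
\end{equation}
Suppose that $\rho_1<\rho_2$. By analyticity the equality extends to $u\in[1-1/\rho_2,1)$. At the left endpoint it reads $F_1(1-\rho_1/\rho_2)=F_2(0)=0$, although the left side is positive. This proves \eqref{uniq}, so $\rho$ is identified.

Let $P$ and $P'$ be complete-data distributions which give the same observed distribution. Let $P_n,P'_n$ be their restrictions to groups of size $n$, and let $\pi,\pi'$ be the probabilities that a group is recorded. Labels are exchangeable, so the observed distribution restricted to samples of size $m$ is
$$\pi^{-1}\rho^m\sum_{n\geq m}\binom nm(1-\rho)^{n-m}P_n^{(m)}.$$
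Lemma \ref{thin} with $h=0$ gives $P/\pi=P'/\pi'$. Both $P$ and $P'$ have mass one, so $P=P'$.

It remains to consider $\theta$. By \eqref{red},
\begin{equation}\label{EX}
\bar X_i\triangleq\E[X_i|\alpha,n,\bA,\bx]=\Big(\frac{\alpha}{1-\beta}+(\bW\bPi\bx)_i,\ (\bW\bx)_i,\ x_i\Big)^\top .
\end{equation}
Any $\theta'$ which generates the same complete data satisfies
$$0=\E[y_i-y_j-(X_i-X_j)^\top\theta'|n,\bA,\bx]=(\bar X_i-\bar X_j)^\top(\theta-\theta')$$
for all $i,j$. Under Assumption \ref{rank} this forces $\theta'=\theta$. Conversely, suppose that the assumption fails at $c$. Then $c^\top\bar X_i$ does not depend on $i$. For small $t$, the same data satisfy Assumption \ref{model} with parameter $\theta+tc$, fixed effect $\alpha-tc^\top\bar X_i$ and errors $\epsilon_i-tc^\top(X_i-\bar X_i)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{known}]
Suppose that $\bM c=0$ for the instrument $z^*$. By \eqref{key},
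\begin{equation}\label{Mc}
\E\Big[\sum_{i\neq j}d_id_j\,c^\top(X_i-X_j)\,\bar z^*_{ij}\Big]=0 .
\end{equation}
Define signed measures by
$$\mu_n(\mathcal E)=n(n-1)\,\E\big[d_1d_2\,c^\top(X_1-X_2)\,\one\{\text{the group has size }n,\ (\bA,\bx)\in\mathcal E\}\big].$$
Their total variation is $O(n^5)$ by Assumption \ref{model}. By exchangeability, the coordinate of \eqref{Mc} which corresponds to $(m,\mathbf a,\mathbf t)$ is a positive multiple of
$$\sum_{n\geq m}\binom{n-2}{m-2}(1-\rho)^{n-m}\mu_n^{(m)}(\{\bA=\mathbf a,\ \bx\leq\mathbf t\}).$$
Sets of this form determine a finite signed measure. Lemma \ref{thin} with $h=2$ gives $\mu_n=0$ for every $n$. Since $d_1d_2\geq1$, it follows that $\E[c^\top(X_1-X_2)|n,\bA,\bx]=0$. By exchangeability the same holds for every pair. Then \eqref{EX} and Assumption \ref{rank} give $c=0$.

Now take any instrument for which $\bM$ has rank three. Since $\psi$ is affine in $\theta'$,
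\begin{equation}\label{lin}
\widehat\theta(\omega')-\theta=(\widehat\bM^\top\widehat\bM)^{-1}\widehat\bM^\top\sum_g\psi_g(\theta,\omega').
\end{equation}
At $\omega'=\omega$, Lemma \ref{moment} and Chebyshev's inequality give $\widehat\bM/G\to_p\bM$ and $\|G^{-1/2}\sum_g\psi_g(\theta,\omega)\|=O_p(1)$. Thus
$$\sqrt G(\widehat\theta(\omega)-\theta)=G^{-1/2}\sum_g\bM^+\psi_g(\theta,\omega)+o_p(1),$$
and the central limit theorem in $\mathbb R^3$ applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unknown}]
\emph{Part 1.} The set of $(\rho',(q_d)_d)$ is compact in the product topology. The fitted function is continuous on this set, in the supremum norm on $[0,1/2]$, because $1-\rho'+\rho'u\leq1-\underline\rho/2$. By the law of large numbers and monotonicity in $u$, $\widehat F$ converges almost surely to \eqref{pgf}, uniformly on $[0,1/2]$. So every limit point of the minimizers fits \eqref{pgf} exactly, and \eqref{uniq} gives $\check\rho\to\rho$. As $\psi$ is a polynomial in $\omega'$, \eqref{lin} shows that $\widehat\theta(\check\omega)$ is consistent.\medskip

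\noindent\emph{Part 2.} Let $a_g(u)=\sum_{i\in S}u^{m_i}$ in group $g$, and put $\widehat f=G^{-1}\sum_ga_g$ and $f=\E[a_g]$. Then $\widehat F=\widehat f\,G/N_s$ and $N_s/G\to\rho\E[n]>0$.

Choose $b>0$ with $1-\rho+\rho b^2=K$. Since $1-\rho+\rho\omega^2=\omega<K$, we have $b>\omega$. By the Cauchy--Schwarz inequality, $\E[a_g(b)^2]\leq\E[n\sum_iK^{d_i}]<\infty$. Hence $f$ is analytic on $|u|<b$, and $\E|\widehat f(u)-f(u)|^2=O(1/G)$ uniformly there. Cauchy's integral formula gives
\begin{equation}\label{unif}
\sup_{|u|\leq b'}|\widehat f(u)-f(u)|=O_p(G^{-1/2})\qquad\text{for every }b'<b .
\end{equation}

We have $f(u)=\rho\E[n]\,F(\rho(u+\omega))$. Let $r\geq1$ be the smallest number of peers which has positive probability. Then $f$ has a zero of order $r$ at $-\omega$, and for some $c>0$ we have $f(-t)\geq c(\omega-t)^r$ on $[0,\omega]$. By \eqref{unif}, $\widehat t\leq\omega$ with probability tending to one, and $f(-\widehat t)=O_p(G^{-1/4})$. So $\omega-\widehat t=O_p(G^{-1/(4r)})$.

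Take a small circle $\Gamma$ around $-\omega$, within $|u|<b$, on and inside which $|f(u)|\geq c'|u+\omega|^r$ for some $c'>0$. Apply Rouch\'e's theorem on $\Gamma$ and on the circle $|u+\omega|=G^{-1/(4r)}$. With probability tending to one, $\widehat f$ has exactly $r$ roots inside $\Gamma$, and all of them are within $G^{-1/(4r)}$ of $-\omega$. With probability tending to one these are exactly the roots which define $\widehat\omega$. The argument principle and an integration by parts give
\begin{align*}
\widehat\omega-\omega&=-\frac1{2\pi\mathrm i r}\oint_\Gamma u\Big(\frac{\partial_u\widehat f}{\widehat f}-\frac{\partial_uf}{f}\Big)du
=\frac1{2\pi\mathrm i r}\oint_\Gamma\log\frac{\widehat f}{f}\,du\\
&=\frac1G\sum_g\xi_g+O_p(G^{-1}),\qquad\text{where }\ \xi_g=\frac1{2\pi\mathrm i r}\oint_\Gamma\frac{a_g-f}{f}\,du .
\end{align*}
The $\xi_g$ are real and i.i.d., with mean zero and finite variance. Expanding \eqref{lin} in $\omega'$,
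$$\sqrt G(\widehat\theta(\widehat\omega)-\theta)=G^{-1/2}\sum_g\bM^+[\psi_g(\theta,\omega)+\bD\xi_g]+o_p(1).$$
The central limit theorem completes the proof of part 2.\medskip

\noindent\emph{Part 3.} The criterion divided by $G^2$ is a polynomial whose coefficients converge in probability. The limit vanishes at $(\theta,\omega)$, where its Hessian is twice the Gram matrix of $(-\bM,\bD)$ and so is positive definite. Hence there is a fixed ball around $(\theta,\omega)$ on which, with probability tending to one, the criterion is strictly convex and has an interior minimizer. This minimizer is consistent, so by part 1 it is the one selected. Expanding its first order condition gives the usual GMM limit.

For genericity, let $P_0$ have groups of sizes 3, 4 and 5 in which everyone interacts, with $x_i$ i.i.d.\ uniform on $\{-1,1\}$ and $\alpha=\epsilon_i=0$. Since $\kappa\neq0$, $P_0$ satisfies Assumption \ref{rank}, so $\bM$ has rank three. Suppose that $\bD=\bM c$ under $P_0$. As a function of the instrument, $\bD-\bM c$ is a sum over $m\le5$ of integrals against finite signed measures on the data of $m$ individuals. The coordinates of $z^*$ determine these measures. So $\bD=\bM c$ for every instrument.

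Take $z_{ij}(U)=(x_i-x_j)(-\omega)^{|U|-2}$ on the support of $P_0$, with $0^0=1$. Since $1-\rho-\rho\omega=0$, we have $\bar z_{ij}=0$ and hence $\bM=0$ for this instrument. For the same reason, given the complete data and $i,j\in S$,
$$\E\Big[\one\{B\subseteq S\}\sum_{T\subseteq B}(\omega')^{|T|}z_{ij}(S\setminus T)\Big]=(x_i-x_j)\,[\rho(\omega'-\omega)]^{|B|}\,\one\{|B|=n-2\}.$$
The derivative at $\omega'=\omega$ vanishes unless $n=3$ and $(k,l)\neq(j,i)$. When $n=3$, the sum of $A_{ik}A_{jl}[e_{ik}(\theta)-e_{jl}(\theta)]$ over all $(k,l)$ is zero. Also $y_i-y_j=(x_i-x_j)(2\gamma-\delta)/(2+\beta)$, so the term with $(k,l)=(j,i)$ equals $\kappa(x_i-x_j)/(2+\beta)$. Therefore
$$\bD=-\frac{\rho^3\kappa}{2+\beta}\,\E\Big[\one\{n=3\}\sum_{i\neq j}(x_i-x_j)^2\Big]\neq0,$$
which is a contradiction. So $(\bM,\bD)$ has rank four for $z^*$ under $P_0$. Its Gram determinant under $(1-t)P+tP_0$ is a polynomial in $t$ which is nonzero at $t=1$, and so has finitely many roots.
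\end{proof}

\begin{proof}[Proof of Proposition \ref{minimax}]
The middle inequality is immediate. We write $\lesssim$ for inequality up to a constant which depends only on $C$.\medskip

\noindent\emph{Upper bound.} Let $w_t=\rho^{-|t|}\one\{t\subseteq S\}$. Up to sign, each coefficient of the affine function $\Psi_a$ has the form
$$Z=\sum_{t\in\mathcal T_a}w_t\,v_{o(t)}\,(x_{j(t)}-\bar x),$$
where $\mathbf v$ is $\by$ or $\bx$, $j(t)$ is the entry $j$ of $t$, and $o(t)$ is its entry $i$ or its entry $k$. We claim that, for $\mathbf v=\by$,
\begin{equation}\label{conc}
\E\Big(Z-\sigma^2\sum_{t\in\mathcal T_a}\Pi_{o(t)j(t)}\Big)^2\lesssim N\rho^{-p}.
\end{equation}
For $\mathbf v=\bx$ the claim and its proof are the same, with $\bI$ in place of $\bPi$ and no error term.

Let $\bH$ be the matrix whose $(o,j)$ entry is the sum of $w_t$ over the tuples with $o(t)=o$ and $j(t)=j$. Let $H_j$ be its $j$th column sum, which is zero if $j\notin S$. Each individual lies in a bounded number of tuples, and $\E[w_tw_{t'}]\leq\rho^{-p}$. Hence $V=\sum_jH_j^2$ satisfies $\E[V]\lesssim N\rho^{-p}$.

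Condition on $(S,\balpha)$, and let $\dot\bx$ be $\bx$ minus its conditional mean. The rows of $\bPi$ and $\bR$ have bounded absolute sums. So $\by=\bPi\dot\bx+\mathbf f+\bR\beps$, where $\mathbf f$ is a function of $(S,\balpha)$ with bounded entries. Bounding the Euclidean norm of each column by its absolute sum gives, with $\|\cdot\|_F$ the Frobenius norm,
$$\|\bPi^\top\bH\|_F^2+\|\bR^\top\bH\|_F^2+\|\bH^\top\mathbf f\|^2\lesssim V.$$
Now decompose
$$Z=\dot\bx^\top\bPi^\top\bH\dot\bx+\mathbf f^\top\bH\dot\bx+\beps^\top\bR^\top\bH\dot\bx-(\bar x-\mu)\sum_tw_ty_{o(t)}.$$
The first term is a quadratic form in independent, bounded, centred variables. Its conditional mean is $\sigma^2\sum_tw_t\Pi_{o(t)j(t)}$, and its conditional variance is $\lesssim\|\bPi^\top\bH\|_F^2$. The second and third terms have conditional second moments $\lesssim\|\bH^\top\mathbf f\|^2$ and $\lesssim\|\bR^\top\bH\|_F^2$. For the last term, note that $\E[y_i^2|\bx,S,\balpha]\lesssim1$. Its conditional second moment is therefore $\lesssim(\sum_jH_j)^2/|S|\leq V$, and it is zero if $S=\emptyset$. Finally, $\E[w_t]=1$, and $w_t,w_{t'}$ are independent unless the tuples overlap. So $\sum_tw_t\Pi_{o(t)j(t)}$ has mean $\sum_t\Pi_{o(t)j(t)}$ and variance $\lesssim N\rho^{-p}$. This proves \eqref{conc}.

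Let $c^a_{ij}$ be the number of tuples in $\mathcal T_a$ with given $i$ and $j$ and a given peer $k$ of $i$. It does not depend on $k$. Let $\bJ$ be the $3\times3$ matrix whose row $a$ is
$$\sum_{i,j}c^a_{ij}d_i\,\big((\bW\bPi)_{ij},\ W_{ij},\ \one\{i=j\}\big).$$
Since $\bPi=\beta\bW\bPi+\delta\bW+\gamma\bI$, the bound \eqref{conc} shows that
$$\zeta=\sup_{\theta'\in[-C,C]^3}\|\Psi(\theta')-\sigma^2\bJ(\theta-\theta')\|\qquad\text{satisfies}\qquad\E[\zeta^2]\lesssim N\rho^{-p}.$$

The rows of $\bJ$ are $(J_{11},0,\sum_id_i)$, $(J_{21},\sum_id_i,0)$ and $(J_{31},0,0)$, and all entries are $\lesssim N$ in absolute value. If $c^3_{ij}>0$ then $W_{ij}=0$, so $(\bW\bPi)_{ij}=\kappa(\bW^2\bR)_{ij}$. As $\beta\geq0$, we have $\bW^2\bR\geq\bW^2$ entrywise. Each intransitive triad thus contributes at least $|\kappa|/C$ to $|J_{31}|$, and $|J_{31}|\geq N/C^3$. It follows that $\|\bJ^{-1}\|\lesssim1/N$. Since $\|\Psi(\widetilde\theta)\|\leq\|\Psi(\theta)\|\leq\zeta$, we get $\sigma^2\|\bJ(\theta-\widetilde\theta)\|\leq2\zeta$. Hence $\E\|\widetilde\theta-\theta\|^2\lesssim1/(N\rho^p)$. The error is also bounded, which gives the upper bound.\medskip

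\noindent\emph{Lower bound, step 1: a family of populations.} Assign the individuals at random to $L=\lfloor N/8\rfloor-1$ blocks of eight and one extra block of between 8 and 15. All links are undirected. Independently, each block of eight consists of two four-cycles with probability $\lambda$, and of one eight-cycle otherwise. The extra block is one cycle. If $p=3$, the blocks are the groups.

Let $\balpha=0$, let $S$ be independent of everything else, and let the $x_i$ be i.i.d.\ uniform on $\{-1,1\}$. We use only parameters with $0<\beta\leq1/2$, $|\gamma|+|\delta|\leq2$ and $\kappa\geq1/2$, so that $|(\bPi\bx)_i|\leq4$. Outcomes lie in $\{-Y,Y\}$ with $Y=120$, and are independent across blocks. In a block of size $n$,
$$\Prob[\by|\bx,\bA]=2^{-n}\Big(1+Y^{-2}\sum_iy_i(\bPi\bx)_i\Big).$$
The bracket lies in $[1/2,3/2]$, and $\E[\by|\bx,\bA]=\bPi\bx$. The errors $\beps=(\bI-\beta\bW)(\by-\bPi\bx)$ are bounded, have conditional mean zero and are independent across blocks. So every realized network satisfies Assumption \ref{sparse} if $C_0$ is large enough. Given the network, the data of a subset $U$ of a block have probability
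\begin{equation}\label{marg}
4^{-|U|}\Big(1+Y^{-2}\sum_{i,j\in U}y_i\Pi_{ij}x_j\Big),
\end{equation}
which is affine in $\bPi$.\medskip

\noindent\emph{Step 2: matching small samples.} In a block of eight, let $h_0$ and $h_1$ be the expected entries of $\bW\bR=\bW+\beta\bW^2+\cdots$ at network distance zero and one. The expectation is over the two kinds of block. If $p=4$, let $h_2$ be the expected entry at distance two. If $p=3$, let $h_2$ be the expected sum of the entries from an individual to the five others who are not her peers. These are analytic functions of $(\beta,\lambda)$. Counting walks gives $h_1=1/2+O(\beta^2)$ and
$$\frac{h_2}{h_1}=\begin{cases}\beta(1+\lambda)/2+O(\beta^3)&\text{if }p=4,\\ \beta+\beta^2(1-\lambda)/2+O(\beta^3)&\text{if }p=3.\end{cases}$$
For a small fixed $\beta_0>0$, both partial derivatives of this ratio are nonzero at $(\beta_0,1/2)$. By the implicit function theorem, the ratio is constant along a smooth curve $\beta(\lambda)$ through this point, with $d\beta/d\lambda\neq0$. Start from $(\beta,\delta,\gamma)=(\beta_0,1,0)$. Choose $\kappa(\lambda)$ to keep $\kappa h_1$ constant, choose $\gamma(\lambda)$ to keep $\gamma+\kappa h_0$ constant, and set $\delta=\kappa-\gamma\beta$. Then
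\begin{equation}\label{match}
\gamma+\kappa h_0,\qquad\kappa h_1,\qquad\kappa h_2\qquad\text{do not depend on }\lambda .
\end{equation}
Fix a closed interval $\Lambda\subset[1/4,3/4]$ around $1/2$ on which the bounds of step 1 hold and $|d\beta/d\lambda|$ is bounded away from zero.

A \emph{cluster} is a connected component of the sampled network if $p=4$, and the nonempty sampled part of a block if $p=3$. Its \emph{type} $\tau$ records its links, characteristics and outcomes up to relabelling, and $|\tau|$ is its size. Finitely many types can occur. Let $c_\tau(\lambda)$ be the expected number of clusters of type $\tau$ in a block of eight. We claim that
\begin{equation}\label{ctau}
|\partial_\lambda c_\tau|\lesssim\rho^{\max\{|\tau|,p\}}.
\end{equation}
Each $c_\tau$ is a finite sum of smooth functions of $\lambda$ multiplied by $\rho^s(1-\rho)^{8-s}$ with $s\geq|\tau|$. This gives the claim when $|\tau|\geq p$.

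If $p=3$, either kind of block has 8 individuals, 8 linked pairs and 20 unlinked pairs. By \eqref{marg} and \eqref{match}, $c_\tau$ is constant for $|\tau|\leq2$.

If $p=4$, either kind of block has eight connected subsets of each of the sizes 1, 2 and 3, and all of them are paths. By \eqref{marg} and \eqref{match}, the expected number of these subsets of each type is constant. A connected subset $U$ of size 1 or 2 is a cluster with probability $\rho^{|U|}(1-\rho)^2$ in either kind of block. One of size 3 is a cluster with probability $\rho^3(1-\rho)$ or $\rho^3(1-\rho)^2$, and both equal $\rho^3+O(\rho^4)$. This proves \eqref{ctau}.\medskip

\noindent\emph{Step 3: the whole sample.} Reveal to the researcher the members and complete data of the extra block. Since individuals were assigned at random, a sufficient statistic consists of these data and the vector which counts the clusters of each type in the other blocks. Let $Q_\lambda$ be its distribution, and write $\|\cdot\|_1$ for the $\ell^1$ norm. We show that
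\begin{equation}\label{tv}
\|\partial_\lambda Q_\lambda\|_1\lesssim1+\sqrt{N\rho^p}.
\end{equation}
The extra block is independent of the rest and contributes $O(1)$. The complete data of a block have bounded Fisher information for $\lambda$, so the left hand side is always $\lesssim\sqrt N$. This proves \eqref{tv} when $\rho>1/2$. Now let $\rho\leq1/2$.

Let $\nu$ be the distribution of the count vector of one block. The total count has distribution $\nu^{*L}$, where $*$ denotes convolution. Let $\mathsf e_0$ be the point mass at zero, let $\mathsf e_\tau$ be the point mass at a single cluster of type $\tau$, and put $\Delta_\tau=\mathsf e_\tau-\mathsf e_0$. We first show that, for $\ell\geq1$,
\begin{equation}\label{smooth}
\|\Delta_\tau*\nu^{*\ell}\|_1\lesssim(\ell\rho^{|\tau|})^{-1/2}.
\end{equation}
This is a standard smoothing argument. We have $\nu\geq\eta(\mathsf e_0+\mathsf e_\tau)/2$ for some $\eta\gtrsim\rho^{|\tau|}$. So $\nu^{*\ell}$ is a mixture, over $\ell'\sim\text{Binomial}(\ell,\eta)$, of measures which have a $\text{Binomial}(\ell',1/2)$ distribution in coordinate $\tau$ as a convolution factor. Shifting that factor by one changes it by at most $2(\ell'+1)^{-1/2}$ in $\ell^1$. Since $\E[1/(\ell'+1)]\leq1/(\ell\eta)$, Jensen's inequality gives \eqref{smooth}.

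The measure $\nu$ is the expectation of the convolution of $\mathsf e_0+\Delta_\tau$ over the clusters of a block. Expanding this convolution gives
$$\nu=\mathsf e_0+\sum_{\mathcal M}c_{\mathcal M}\Delta_{\mathcal M}.$$
Here $\mathcal M$ ranges over finitely many nonempty multisets of types, $\Delta_{\mathcal M}$ is the convolution of the corresponding $\Delta_\tau$, and $c_{\mathcal M}$ is the expected number of collections of clusters in a block whose types form $\mathcal M$. As in step 2, $|\partial_\lambda c_{\mathcal M}|\lesssim\rho^{|\mathcal M|}$, where $|\mathcal M|$ is the total number of individuals in $\mathcal M$. Moreover,
$$\partial_\lambda\nu^{*L}=L\sum_{\mathcal M}(\partial_\lambda c_{\mathcal M})\,\Delta_{\mathcal M}*\nu^{*(L-1)}.$$

If $\mathcal M=\{\tau\}$, then \eqref{ctau} and \eqref{smooth} bound the norm of its term by a constant times
$$L\rho^{\max\{|\tau|,p\}}(L\rho^{|\tau|})^{-1/2}\leq\sqrt{L\rho^p}.$$
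Otherwise $\mathcal M$ has at least two elements, say $\tau$ and $\tau'$. Split $\nu^{*(L-1)}$ into two factors, each with at least $L/4$ blocks. Apply \eqref{smooth} to one with $\Delta_\tau$ and to the other with $\Delta_{\tau'}$. Each remaining $\Delta$ has norm 2. The term is then at most a constant times
$$L\rho^{|\tau|+|\tau'|}(L\rho^{|\tau|})^{-1/2}(L\rho^{|\tau'|})^{-1/2}\leq1.$$
This proves \eqref{tv}.\medskip

\noindent\emph{Step 4: conclusion.} By \eqref{tv} there are $\lambda_0,\lambda_1\in\Lambda$ with $\|Q_{\lambda_0}-Q_{\lambda_1}\|_1\leq1$ and $|\lambda_0-\lambda_1|\gtrsim(1+\sqrt{N\rho^p})^{-1}$. The two distributions have a common part of mass at least $1/2$. Hence, for any estimator,
$$\max_{s\in\{0,1\}}\E_{\lambda_s}\big(\widehat\beta-\beta(\lambda_s)\big)^2\geq\frac18\big(\beta(\lambda_0)-\beta(\lambda_1)\big)^2\gtrsim\min\Big\{1,\frac1{N\rho^p}\Big\}.$$
Each expectation on the left averages the risk over populations which satisfy Assumption \ref{sparse}. The supremum of the risk is at least as large.
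\end{proof}

\end{document}
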